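\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\newcommand{\tA}{\widetilde{\mathbb A}}
\newcommand{\tD}{\widetilde{\mathbb D}}
\newcommand{\tE}{\widetilde{\mathbb E}}

\begin{document}

\title{$\tau$-tilting finiteness of minimal representation-infinite algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to finitely many exceptions, which minimal representation-infinite algebras over an algebraically closed field are $\tau$-tilting infinite. They are the tame concealed algebras and the algebras which we call dumbbells. A dumbbell consists of a line and two ends, each end being a fork, a commutative cycle or a cycle with one zero relation. Every possible exception has at most eight simple modules. This extends Mousavand's classifications for biserial and for non-distributive algebras.
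\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper $k$ is an algebraically closed field. Algebras are basic, connected and finite dimensional over $k$, and modules are finite dimensional left modules.

\subsection{General problem and methodology}
An algebra is \emph{minimal representation-infinite} (min-rep-infinite) if it is representation-infinite and all its proper quotients are representation-finite. Every representation-infinite algebra has such a quotient, and $\tau$-tilting finiteness passes to quotients. Mousavand \cite{Mo1} therefore asked which min-rep-infinite algebras are $\tau$-tilting infinite.

By work of Bongartz \cite{Bo1,Bo2}, recalled in \cite{Ri}, a min-rep-infinite algebra belongs to at least one of three families:
\begin{enumerate}[(I)]
\item special biserial algebras;
\item non-distributive algebras;
\item algebras whose universal cover has a convex tame concealed subcategory of type $\tD$ or $\tE$.
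\end{enumerate}
The main theorem of \cite{Mo1} settles (I), starting from Ringel's list \cite{Ri}: only the cycle and barbell algebras are $\tau$-tilting infinite. Family (II) is settled in \cite{Mo2}, starting from Bongartz's list \cite{Bo2}. Later work treats arbitrary special biserial algebras \cite{STV}, arbitrary biserial algebras \cite{MP} and skew-gentle algebras \cite{CJSW,GL}. We know of no treatment of (III) in the literature. In \cite{Bo2} it is explained that a complete list of this family would be unreadable.

We treat (III) without such a list. We consider all maps from certain representation-infinite bound quivers to the quiver of $\Lambda$, and choose a smallest one. Minimality leaves only a few ways in which this map can identify two vertices. For each of them we bound the dimension of the faithful bricks. In contrast with the special biserial case, this cannot always be done by writing down an endomorphism of every faithful module, and two configurations need separate arguments.

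\subsection{Main results}
The following bound quivers unify the barbells of (I) with the algebras $C(p)$ and $D(p,q)$ of (II).

\begin{definition}
A \emph{dumbbell} is a bound quiver made of a \emph{bar}, that is, a quiver of type $\mathbb A$ with $\ell\geq0$ arrows in any orientation, and two \emph{ends}, attached at the two extremities of the bar. An end attached at $u$ uses new vertices apart from $u$, and is one of the following.
\begin{itemize}
\item A \emph{fork}: two \emph{leaves}, each joined to $u$ by one arrow of either orientation.
\item A \emph{commutative cycle}: a path $q\colon x\to u\to y$ and a second path $p$ from $x$ to $y$ of length at least two, with the relation $q=p$.
\item A \emph{zero cycle}: a cycle of positive length which leaves $u$ by an arrow $\beta$ and returns by an arrow $\alpha$, with the relation $\beta\alpha=0$. Its other arrows have any orientation, and $\alpha=\beta$ is allowed.
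\end{itemize}
If $\ell=0$, the two ends must not both be oriented zero cycles. The resulting algebra is also called a dumbbell.
\end{definition}

\begin{center}
\begin{tikzpicture}[>=stealth,scale=.9]
\node (u) at (1,0) {$u$};
\node (a) at (0,.8) {$\bullet$};
\node (b) at (0,-.8) {$\bullet$};
\draw (a)--(u)--(b);
\draw[dashed] (u)--(2.2,0);
\node at (.9,-1.4) {fork};
\node (v) at (5.4,0) {$u$};
\node (x) at (4.4,.8) {$x$};
\node (y) at (4.4,-.8) {$y$};
\draw[->] (x)--(v);
\draw[->] (v)--(y);
\draw[->,dashed] (x) to[bend right=60] node[left]{$p$} (y);
\draw[dashed] (v)--(6.6,0);
\node at (5.1,-1.4) {commutative cycle};
\node (w) at (9.8,0) {$u$};
\node (c) at (8.8,.8) {$\bullet$};
\node (d) at (8.8,-.8) {$\bullet$};
\draw[->] (c)-- node[above]{$\alpha$} (w);
\draw[->] (w)-- node[below]{$\beta$} (d);
\draw[dashed] (c) to[bend right=60] (d);
\draw[dashed] (w)--(11,0);
\node at (9.5,-1.4) {zero cycle};
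\end{tikzpicture}
\end{center}

The dumbbells with two zero cycles are the generalized barbells of \cite{Mo1}. Those without a zero cycle are tame concealed of type $\tD$. Bound quivers related to the mixed ones occur in the study of skew-gentle algebras \cite{CJSW,GL}.

\begin{theorem}\label{main}
There is a finite set $\mathcal E$ of isomorphism classes of algebras, each with at most eight simple modules, with the following property. A minimal representation-infinite algebra outside $\mathcal E$ is $\tau$-tilting infinite if and only if it is tame concealed or a dumbbell.
\end{theorem}

In particular, the equivalence holds for every min-rep-infinite algebra with at least nine simple modules. Example~\ref{example} gives an infinite series of min-rep-infinite dumbbells which are neither biserial, nor non-distributive, nor tame concealed. The next statement includes the bound $2n$ which Mousavand and Paquette \cite{MP} proved for biserial algebras.

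\begin{corollary}\label{cor}
For a minimal representation-infinite algebra $\Lambda$ with $n\geq10$ simple modules, the following are equivalent:
\begin{enumerate}
\item $\Lambda$ is $\tau$-tilting infinite;
\item $\Lambda$ is hereditary of type $\tA_{n-1}$, canonical of type $(2,2,n-3)$, or a dumbbell;
\item $\Lambda$ has infinitely many bricks of some dimension $d\leq2n$.
\end{enumerate}
\end{corollary}

Our result falls short of a complete answer in one respect. We do not determine which algebras in $\mathcal E$ are $\tau$-tilting infinite, and we do not claim that the number eight is optimal.

\subsection{Notations and conventions}
We write $\beta\alpha$ for the path which runs first through $\alpha$ and then through $\beta$. A path in the quiver of $\Lambda=kQ/I$ is \emph{nonzero} if it is not in $I$.

Each arrow has two \emph{half-edges}: an outgoing one at its start and an incoming one at its end. ``Incoming'' and ``outgoing'' are the two \emph{directions}. Two distinct half-edges at a vertex of $Q$ are \emph{compatible} if they have the same direction or form a nonzero path of length two. A \emph{through vertex} has exactly two half-edges, one of each direction.

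A morphism of quivers is an \emph{immersion} if it is injective on the half-edges at each vertex. Its \emph{fibres} are the preimages of vertices. A \emph{lift} of a path is a path which maps to it.

Forks and commutative cycles are called \emph{pronged} ends. The vertex $u$ is the \emph{base} of such an end, and the two arrows of the end at $u$ are its \emph{prongs}. The paths $q$ and $p$ are the \emph{sides} of a commutative cycle. A path in a dumbbell is \emph{null} if it contains the relation $\beta\alpha$ of a zero cycle.

\section{Preliminaries and Background}

\subsection{Known results}
A \emph{brick} is a module $M$ with $\End(M)=k$.

\begin{theorem}[\cite{DIJ,ST}]\label{bricks}
An algebra is $\tau$-tilting finite if and only if it has finitely many bricks, if and only if the dimensions of its bricks are bounded.
\end{theorem}

\begin{theorem}[\cite{Mo1}, {\cite[Theorem 1.2]{Mo2}}]\label{known}
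Let $\Lambda$ be min-rep-infinite and $\tau$-tilting infinite. If $\Lambda$ is special biserial, it is hereditary of type $\tA$ or a barbell. If $\Lambda$ is non-distributive, it is one of the algebras $A(p,q)$, $B(p,q)$, $C(p)$, $D(p,q)$ of \cite{Mo2}.
\end{theorem}

Here $A(p,q)$ and $B(p,q)$ are domestic canonical algebras, so they are tame concealed. The algebras $C(p)$ and $D(p,q)$ are dumbbells with $\ell=0$, one pronged end and one oriented zero cycle.

\begin{theorem}[\cite{Bo1,Bo2}; see also {\cite{Ri}}]\label{bongartz}
There are finitely many min-rep-infinite algebras of each dimension. If $\Lambda$ is min-rep-infinite, distributive and not special biserial, then it has a presentation $kQ/I$ and a Galois covering of bound quivers $(\widetilde Q,\widetilde I)\to(Q,I)$ such that $k\widetilde Q/\widetilde I$ is schurian and has a finite convex subcategory which is tame concealed of type $\tD$ or $\tE$.
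\end{theorem}

Schurian means that all morphism spaces have dimension at most one. By the list of Happel and Vossieck \cite{HV}, a tame concealed algebra of type $\tD$ is a dumbbell with two pronged ends or a canonical algebra of type $(2,2,m)$. The latter is not schurian. A tame concealed algebra of type $\tE$ has at most nine simple modules. Finally, a distributive algebra has finitely many ideals \cite{Ja}.

\subsection{Bricks and endomorphisms}

\begin{proposition}\label{dumbbell}
A dumbbell with $n$ vertices has infinitely many bricks of some dimension at most $2n$.
\end{proposition}

\begin{proof}
For two zero cycles see \cite{Mo1,MP}. Otherwise put $k^2$ on the bar, with identity maps, and $k$ on the remaining vertices. Choose pairwise distinct lines in $k^2$, one for each prong and one for the zero cycle, if there is one.

An incoming prong includes its line and an outgoing prong divides by its line. The side $p$ of a commutative cycle carries isomorphisms which satisfy the relation. If the zero cycle has the line $L$, then running around it from $\beta$ to $\alpha$ gives a map $k^2\to k^2/L\xrightarrow{\ t\ }L\subseteq k^2$, where $t$ is an isomorphism.

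A linear map which preserves three distinct lines in $k^2$ is a scalar. So these modules are bricks, and $t$, or the cross-ratio of the four lines, is an isomorphism invariant.
\end{proof}

The next lemma is a form of the graph map argument used for wind wheels and nodes in \cite{Mo1}.

\begin{lemma}\label{overlap}
Let $R=\gamma_r\cdots\gamma_1$, with $r\geq0$, and $a,b$ be paths such that $Ra$ and $bR$ are nonzero. Suppose that every nonzero path which begins with $a$ is an initial part of $Ra$, and that every nonzero path which ends with $b$ is a terminal part of $bR$. Then every faithful brick has dimension at most $r+1$.
\end{lemma}

\begin{proof}
Let $M$ be faithful. Choose $m_0\in M$ with $Ram_0\neq0$ and a linear form $\psi$ with $\psi(bRM)\neq0$. Put
\[
f(m)=\sum_{i=0}^r\psi(b\gamma_r\cdots\gamma_{i+1}m)\,\gamma_i\cdots\gamma_1am_0 .
\]
The hypotheses show that $f$ commutes with all arrows, and it clearly commutes with the trivial paths. The vectors $\gamma_i\cdots\gamma_1am_0$ are linearly independent. Hence $f$ is a nonzero endomorphism of rank at most $r+1$.
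\end{proof}

We call the case $r=0$ a \emph{dead vertex}. Thus a vertex is dead if some nonzero path ends there and cannot be continued, and some nonzero path starts there and cannot be preceded by an arrow.

\section{Reduction to Models}

In Sections 3--5, $\Lambda=kQ/I$ is min-rep-infinite, distributive and not special biserial. The presentation is that of Theorem~\ref{bongartz}.

For an immersion $\varphi\colon\Gamma\to Q$ and a representation $X$ of $\Gamma$, let $\varphi_*X$ be the representation of $Q$ obtained by summing over the fibres. A path acts on it as the sum of its lifts. The following is an instance of the cleaving technique \cite{BGRS}.

\begin{lemma}\label{cleave}
Suppose that $\varphi_*X$ is a $\Lambda$-module for infinitely many non-isomorphic indecomposable representations $X$ of $\Gamma$. Then no nonzero element of $\Lambda$ annihilates all these modules.
\end{lemma}

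\begin{proof}
At a vertex $v$, the pullback $\varphi^*\varphi_*X$ is the direct sum of $X_v$ and the spaces $X_w$ with $w\neq v$ and $\varphi w=\varphi v$. Since $\varphi$ is an immersion, the arrows respect this decomposition. So $X$ is a direct summand of $\varphi^*\varphi_*X$. If all the $\varphi_*X$ were modules over a representation-finite quotient of $\Lambda$, then only finitely many indecomposable summands would occur in their pullbacks.
\end{proof}

Let $C$ be the tame concealed subcategory of Theorem~\ref{bongartz}, regarded as an algebra. The covering restricts to an immersion of its quiver in $Q$. By convexity, sending a path to the sum of its lifts in $C$ defines an algebra map $\Lambda\to C$. It is injective by Lemma~\ref{cleave}. If the immersion is injective on vertices, then $\Lambda\cong C$.

Suppose that $C$ has type $\tD$. It is then a dumbbell with two pronged ends. We call the images in $Q$ of the two sides of a commutative cycle of $C$ \emph{sides} of $\Lambda$, and we say that they are \emph{partners}. They are proportional in $\Lambda$.

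\begin{lemma}\label{sides}
Each side of $\Lambda$ has a unique partner and is contained in no longer nonzero path. Partners have different first arrows and different last arrows. The ideal $I$ is generated by paths and by the relations between partners.
\end{lemma}

\begin{proof}
Apply $\Lambda\to C$ to the relation between two partners. A lift of one of them must cancel against a parallel lift of the other. The only parallel paths in $C$ are the sides of its commutative cycles, and they run from a source to a sink. This proves the first two assertions. Since $\Lambda\to C$ is injective, a path is zero exactly when it has no lift, and the same cancellation proves the last assertion.
\end{proof}

\begin{definition}\label{model}
Let $C$ have type $\tD$, and let $\Gamma$ be one of the following:
\begin{enumerate}[(a)]
\item a quiver of type $\tA$ which is not an oriented cycle;
\item a quiver of type $\tE_8$;
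\item a dumbbell with at least one pronged end;
\item a tree with a centre $c$, a leaf joined to $c$ by an incoming arrow $\xi$, two leaves joined to $c$ by outgoing arrows $g,h$, and an arm of five arrows at $c$. The path $g\xi$ is a relation and is called null.
\end{enumerate}
A \emph{model} is an immersion $\Gamma\to Q$ with these properties. Every non-null path maps to a nonzero path. A non-null path maps to a side of $\Lambda$ if and only if it is a side of a commutative cycle of $\Gamma$. The two sides of each commutative cycle map to partners.
\end{definition}

By Lemma~\ref{sides} and its proof, $C$ itself is a model.

\begin{lemma}\label{lift}
Every nonzero path of $\Lambda$ has a non-null lift in every model. If a model $\Gamma$ is injective on vertices, then $\Lambda$ is the algebra of $\Gamma$.
\end{lemma}

\begin{proof}
Scale the commutativity relations of $\Gamma$ to match those of $\Lambda$. By Lemma~\ref{sides}, all modules over $\Gamma$ push forward to $\Lambda$-modules.

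Each $\Gamma$ is representation-infinite. In case (c) this is Proposition~\ref{dumbbell}. In case (d) take dimension $6$ at $c$, dimensions $2,2,3$ at the leaves of $\xi,g,h$, and dimensions $5,4,3,2,1$ along the arm. The module variety has dimension at least $112-4=108$, while every orbit has dimension at most $107$.

A path without a non-null lift annihilates all push-forwards, so Lemma~\ref{cleave} gives the first assertion. If the model is injective on vertices, it is therefore an isomorphism of quivers, and Lemma~\ref{sides} identifies the relations.
\end{proof}

Call $\Lambda$ \emph{small} if either $C$ has type $\tE$ and is not injective on vertices, or $C$ has type $\tD$ and some model with at most nine vertices is not injective on vertices. A small algebra has at most eight simple modules. Its dimension is bounded by an absolute constant, by the embedding $\Lambda\to C$ or by Lemma~\ref{lift}. By Theorem~\ref{bongartz}, there are finitely many small algebras. We take $\mathcal E$ to be the set of these.

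The next two sections prove the following.

\begin{theorem}\label{key}
Suppose that $\Lambda$ is not small, not tame concealed and not a dumbbell. Then its faithful bricks have bounded dimension.
\end{theorem}

\section{Bound Quivers of Minimal Models}

Assume the hypotheses of Theorem~\ref{key}. Then $C$ has type $\tD$. By Lemma~\ref{lift}, every model of kind (a), (b) or (c) has at least ten vertices and is not injective on vertices. The statements below are invariant under reversing all arrows, and we use this duality freely.

The \emph{trunk} of a dumbbell is its bar together with its zero cycle, if any. Choose a dumbbell model $\pi\colon D\to Q$ with the fewest arrows in its trunk and, subject to this, with the fewest pronged ends. If $D$ has a zero cycle, we write $z$ for the vertex where it is attached. When $\ell=0$, the vertex $z$ is a base.

A half-edge of $D$ is \emph{live} unless it is a prong at its base, the first arrow of a side $p$ at $x$, or the last arrow of a side $p$ at $y$. A \emph{string} is a reduced walk in $D$ which contains no null path and no side, in either direction. A \emph{ray} is a string which stops at the base of a pronged end, and whose last arrow is not a prong of that end.

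Every live half-edge is the first half-edge of a ray. From a vertex of a pronged end one walks to its base and then along the bar. On reaching the zero cycle from outside, one goes around it and returns.

We build new models in two ways.

\smallskip
\emph{Joining.} Let $g,h$ be half-edges at vertices of one fibre, with the same direction and different images. A string which starts with $g$ and finishes with $h$ closes up to a model of kind (a). Two rays which start with $g$ and $h$, together with the ends at which they stop, form a dumbbell model. In both cases no path crosses the junction, so the conditions of Definition~\ref{model} are inherited from $D$.

\smallskip
\emph{Attaching an end.} Two compatible half-edges at a vertex of $Q$ \emph{span} a pronged end. If they form a side, it is the commutative cycle made of this side and its partner. Otherwise it is a fork.

\subsection{Leaves and the trunk}

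\begin{lemma}\label{leaf}
If $v$ is a leaf of $D$, then $\pi v$ has no further half-edge in the direction of the half-edge at $v$.
\end{lemma}

\begin{proof}
Let $u$ be the base of the fork. There is a string of length five from $u$ which avoids the fork. Indeed, walk along the bar and then around the other end as far as possible without repeating a vertex or completing a side, and use that $D$ has at least ten vertices. A further half-edge would extend the prong at $v$ to an arm of length two. Together with the other prong and this string, it would give a model of type $\tE_8$, which has only nine vertices.
\end{proof}

Let $v$ be a vertex of the trunk with exactly two half-edges $g,g'$. If $v$ is on the bar, let $D(g)$ be the part of $D$ on the side of $g$. If $v$ is on the zero cycle, let $D(g)$ consist of the arc which starts with $g$ and stops at $z$, the bar, and the pronged end. In both cases $D(g)$ is a line from $v$ to an end, and it omits $g'$.

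\begin{lemma}\label{local}
Let $v$, $g$ and $g'$ be as above.
\begin{enumerate}
\item At most two half-edges at $\pi v$ have the direction of $g$.
\item If $v$ is a through vertex, no third half-edge at $\pi v$ is compatible with both $\pi g$ and $\pi g'$.
\item If $v$ is a through vertex, its fibre contains no base.
\end{enumerate}
\end{lemma}

\begin{proof}
If (1) fails, attach to $D(g)$ the fork spanned by two further half-edges of the direction of $g$. If (2) fails because of a half-edge $\xi$, we may assume that $\xi$ has the direction of $g$. Attach to $D(g)$ the end spanned by $\xi$ and $\pi g'$. In both cases we get a model with a smaller trunk.

Statement (3) follows formally from (1) and (2). A base provides three pairwise compatible half-edges at $\pi v$, and two of them, say, are outgoing. By (1), one of these two is the outgoing half-edge of $v$, and the third half-edge $\xi$ is incoming. If $\xi$ does not come from $v$, it contradicts (2). If it does, then the second outgoing half-edge contradicts (2).
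\end{proof}

\begin{lemma}\label{private}
Some nonzero path of $\Lambda$ has no non-null lift in the trunk of $D$.
\end{lemma}

\begin{proof}
If $D$ has a commutative cycle, take a side. Otherwise let $u$ be the base of a fork. Consider its two prongs and one half-edge of the trunk at $u$, which exists because $D$ has more than five vertices.

Suppose that these three half-edges do not all have the same direction. They then form two paths of length two. By Lemma~\ref{local}(2), neither lifts at a through vertex of the trunk. There is at most one other non-null path of length two in the trunk, namely one through $z$. So one of our two paths has no lift.

Suppose that all three are outgoing. By Lemma~\ref{local}(1), a lift of a prong in the trunk starts at the other base or at $z\neq u$. The other base has one half-edge in the trunk. If $z\neq u$ lies over $\pi u$, its bar half-edge is not outgoing, since otherwise we could replace the zero cycle by a fork. So $z$ has one outgoing half-edge. In either case one of the two prongs has no lift in the trunk.
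\end{proof}

\begin{proposition}\label{trunk}
Two distinct trunk vertices in the same fibre have no trunk half-edges of the same direction.
\end{proposition}

\begin{proof}
\emph{Step 1.} Let $g,h$ be trunk half-edges at distinct vertices of a fibre, with the same direction and different images. We show that one of them is a half-edge of the zero cycle at $z$, and that the other is at a through vertex.

No string in the trunk starts with $g$ and finishes with $h$, for the resulting model would contradict Lemmas~\ref{lift} and~\ref{private}. If both lie on the bar and point away from each other, then deleting the segment between them and joining gives a smaller model. In all remaining cases $g$ and $h$ start rays $r$ and $r'$ which stop at the same end $E$, repeat no arrow, and meet exactly in a common terminal segment. Let $s\geq0$ be the length of this segment.

Follow $r$ backwards and then $r'$. The image in $Q$ is a reduced closed walk. Write it as $t\,c\,t^{-1}$ with $t$ as long as possible. Then $t$ has length at least $s$, and the first and last half-edges of $c$ are different. If they have the same direction, $c$ is a model of kind (a), contrary to Lemma~\ref{private}. So their directions are opposite. Hence $E$, the bar $t$ and the zero cycle $c$ form a dumbbell model. Its trunk has at most $|r|+|r'|-s$ arrows, which is the number of arrows in $r\cup r'$.

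By minimality, $D$ has a zero cycle, $r\cup r'$ is the whole trunk, and $t$ has length $s$. Then one ray, say $r'$, starts at $z$ and runs around the entire cycle, and $r$ is a terminal segment of it. The walk $c$ is the rest of $r'$. It starts with $h$ and finishes with the second half-edge at the vertex of $g$. These have opposite directions, so that vertex is a through vertex, as claimed.

\emph{Step 2.} Let a through vertex $v$ of the trunk lie over $\pi z$. Then $\ell\geq1$ by Lemma~\ref{local}(3). There is a unique non-null path of length two through $z$, and it contains the bar half-edge. By Step 1, that half-edge has the same image as a half-edge at $v$. By Lemma~\ref{local}(2), the path through $z$ and the path through $v$ have the same image.

\emph{Step 3.} Distinct trunk arrows have distinct images. Otherwise choose two distinct non-null paths in the trunk with the same image, of maximal length. Since $\pi$ is an immersion, they start at distinct vertices $w,w'$.

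Neither of these is a source with exactly two half-edges, by Step 1. If both are through vertices, Step 1 lets us extend both paths backwards. If one is a through vertex and the other is $z$, Step 2 does the same. A through vertex and a base are excluded by Lemma~\ref{local}(3). Therefore $\ell\geq1$, and $w,w'$ are the two extremities of the bar. Moreover, the bar half-edge at each base is outgoing. The dual argument, applied to the last vertices of the two paths, shows that it is incoming. This is a contradiction.

By Steps 2 and 3, no through vertex of the trunk lies over $\pi z$. The proposition now follows from Steps 1 and 3.
\end{proof}

\subsection{Commutative cycles}

\begin{lemma}\label{twins}
If $D$ has two pronged ends, then their pairs of prongs give different pairs of half-edges of $Q$. If both are commutative cycles, then they have no side of $\Lambda$ in common.
\end{lemma}

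\begin{proof}
Suppose that the pairs of prongs agree. Then $\ell\geq1$, the bases lie in one fibre, and their bar half-edges have opposite directions by Proposition~\ref{trunk}. Close up the bar to a zero cycle and keep one of the pronged ends. This model has the same number of trunk arrows and fewer pronged ends, which is impossible.

Suppose that two commutative cycles have a side in common. By Lemma~\ref{sides} and the first part, the side $q$ of one maps to the same path as the side $p$ of the other. Their outgoing prongs then have different images which end at the same vertex. Joining the string that consists of these prongs and the bar gives a model without sides, contrary to Lemma~\ref{lift}.
\end{proof}

\begin{lemma}\label{comm}
Let $v$ be a vertex, other than the base $u$, of a commutative cycle $E$ of $D$. Let $h$ be a live half-edge at $v$.
\begin{enumerate}
\item Every live half-edge of the direction of $h$ at another vertex of the fibre has image $\pi h$.
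\item At most two half-edges at $\pi v$ have the direction of $h$.
\item If $v$ is a through vertex, no third half-edge at $\pi v$ is compatible with both half-edges of $v$, and the fibre of $v$ contains no base.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case we construct a model which misses the sides of $E$, contrary to Lemma~\ref{lift}. Let $D(h)$ consist of the string in $E$ from $v$ to $u$ which starts with $h$, the bar, and the other end. By Lemma~\ref{twins}, $D(h)$ contains no lift of a side of $E$.

(1) Let $g$ be a counterexample, and take a ray starting with $g$. If it stops at $E$, continue it inside $E$ until it reaches $v$ along $h$, and close it up. If it stops at the other end, join it to the ray contained in $D(h)$.

(2) Attach to $D(h)$ the fork spanned by two further half-edges.

(3) Let $e$ and $h$ be the incoming and outgoing half-edges at $v$. By duality we may assume that a counterexample $\xi$ is incoming. The path formed by $\xi$ and $\pi h$ has a lift. By (1), the lift of $\xi$ is not live, so the lifted path passes through a base. The lift of $\pi h$ thus starts at a base, and its incoming half-edge is live. By (1), applied to the prong at $y$, it follows that $h$ is not the last arrow of $p$.

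If $\xi$ and $\pi h$ form a side of $E$, this side must be $\pi q$. Then $\xi$ and the part of $\pi p$ from $x$ to $v$ are parallel paths with different first arrows and different last arrows. They form a model of kind (a). Otherwise attach to $D(e)$ the end spanned by $\xi$ and $\pi h$. This is a model, because the part of $p$ which finishes with $h$ is a proper subpath of $p$.

The assertion on bases follows as in Lemma~\ref{local}(3).
\end{proof}

Call a vertex of $D$ \emph{transit} if a non-null path of length two passes through it. Every other vertex is a source or a sink. The transit vertices which are not bases are the through vertices and, if $\ell\geq1$, the vertex $z$.

\begin{proposition}\label{rules}
The model $D$ has the following properties.
\begin{enumerate}[\rm(P1)]
\item Live half-edges of the same direction at distinct vertices of a fibre have the same image.
\item If $v$ is a source and not a base, then every arrow starting at $\pi v$ lifts to an arrow starting at $v$. The dual holds for sinks.
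\item Distinct arrows which are not prongs have distinct images.
\item A transit vertex which is not a base shares its fibre with no base and with no other transit vertex.
\end{enumerate}
\end{proposition}

\begin{proof}
(P1) combines Lemma~\ref{leaf}, Proposition~\ref{trunk} and Lemma~\ref{comm}(1). (P2) combines Lemmas~\ref{leaf}, \ref{local}(1) and~\ref{comm}(2).

For (P3), Proposition~\ref{trunk} deals with two arrows of the trunk. Let $\gamma$ lie on a side $p$, and let $\gamma'\neq\gamma$ have the same image and not be a prong. If one of the two is the last arrow of a side $p$, then so is the other, by (P1) applied to the prong at $y$. Otherwise $\gamma$ ends at a through vertex. By (P1) and Lemma~\ref{comm}(3), so does $\gamma'$, and the two following arrows again have the same image. Repeating this in both directions, we find two different sides $p$ with the same image. This contradicts Lemma~\ref{twins}.

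For (P4), two transit vertices which are not bases both have live incoming half-edges that do not belong to prongs. By (P1) and (P3), they lie in different fibres. Bases are excluded by Lemmas~\ref{local}(3) and~\ref{comm}(3) and Proposition~\ref{trunk}.
\end{proof}

\section{$\tau$-Tilting Finiteness of Glued Dumbbells}

We now prove Theorem~\ref{key}. By Lemma~\ref{lift}, every nonzero path through a vertex $T$ of $Q$ lifts to a path through a transit vertex over $T$. We use this without further comment. In particular, if a fibre contains a source and a sink but no transit vertex, then its image is a dead vertex, and Lemma~\ref{overlap} applies.

\subsection{No fibre contains two bases}
In this case each fibre has at most one transit vertex, by (P4).

No fibre contains two sources. Indeed, every source has a live half-edge. By (P1), the two sources have just one each, with the same image. By (P3), one of these belongs to a prong, so its source is not a base. By (P2), the other source has at most two arrows, so it is not a base either, and its live half-edge also belongs to a prong. The two prongs end at distinct bases in one fibre, a contradiction. Dually, no fibre contains two sinks.

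Recall that $\pi$ is not injective on vertices. If there is no dead vertex, then up to duality some fibre contains a transit vertex $v_0$ and a source $v$. Put $T=\pi v$. By (P4), $v$ is not a base. By (P2), each arrow $v_0\to w_1$ has the same image $\gamma$ as an arrow $v\to w_2$. The vertices $w_1\neq w_2$ lie in one fibre, so one is transit and the other is a sink. We claim that
\begin{equation}\label{shape}
w_1\text{ is a sink and }w_2\text{ is transit.}
\end{equation}
Otherwise $v_0\to w_1$ joins two transit vertices and so is not a prong. By (P3), $v\to w_2$ is a prong, so $w_2$ is a base. This contradicts (P4) for $w_1$.

Suppose that only one arrow starts at $v_0$ and only one arrow ends at $w_2$. Let $a$ be the image of an arrow which can precede $v_0\to w_1$, and $b$ the image of an arrow which can follow $v\to w_2$. By \eqref{shape}, Lemma~\ref{overlap} applies with $R=\gamma$.

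Otherwise, up to duality, two arrows start at $v_0$. Their images $h_1,h_2$ are all the arrows starting at $T$. By (P1), $v_0$ is a base. The source $v$ is either the vertex $x$ of a commutative cycle or a source of the trunk. By \eqref{shape},
\begin{equation}\label{stop}
\varepsilon' h_i\varepsilon=0\quad\text{for $i=1,2$ and all arrows $\varepsilon,\varepsilon'$.}
\end{equation}

\begin{lemma}
If $v$ is the vertex $x$ of a commutative cycle, then every faithful brick has dimension at most three.
\end{lemma}

\begin{proof}
Let $u$ be the base of this cycle. Write the relation in $\Lambda$ as $q=q'h_1=\lambda p'h_2$, with $\lambda\in k^*$.

If $v_0=u$, then $h_1$ is a loop and $h_1^2\neq0$. By \eqref{stop} the path $h_1^2$ cannot be continued, and by Lemma~\ref{sides} the path $q$ cannot be preceded. So $T$ is dead.

Suppose that $v_0\neq u$, so that $\ell\geq1$. The lift of $h_1$ at $v_0$ has a live incoming half-edge in the fibre of $u$. By (P1), the bar half-edge at $u$ is outgoing. Hence $q'\varepsilon=0$ for all arrows $\varepsilon\neq h_1$. Likewise $p'\varepsilon=0$ for $\varepsilon\neq h_2$, because the second vertex of $p$ is the only transit vertex in its fibre.

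Let $M$ be faithful. Choose $m_0\neq0$ in the image of an arrow ending at $T$, and a linear form $\psi$ with $\psi(qM)\neq0$. By \eqref{stop} and the preceding paragraph,
\[
f(m)=\psi(qm)\,m_0+\psi(q'm)\,h_1m_0+\lambda\psi(p'm)\,h_2m_0
\]
commutes with all arrows. Since $m_0$ is not in the span of $h_1m_0$ and $h_2m_0$, this is a nonzero endomorphism of rank at most three.
\end{proof}

\begin{lemma}
If $v$ is a source of the trunk, then the faithful bricks have bounded dimension.
\end{lemma}

\begin{proof}
By (P3), the two arrows at $v_0$ are prongs. So $v_0$ is the base of a fork with two outgoing prongs and an incoming bar arrow. Let $\sigma$ be the image of that arrow, and let $y_i$ be the vertex where $h_i$ ends. By Lemma~\ref{leaf}, $h_i$ is the only arrow ending at $y_i$, and so $y_1\neq y_2$. By \eqref{shape}, there is an arrow $b$ with $bh_1\neq0$. If $y_i=T$, then the paths $h_i\sigma$ and $bh_1$ show that $T$ is dead. We may thus assume that $T,y_1,y_2$ are distinct.

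Let $M$ be a faithful brick with $\dim M>2$. Let $Z_i\subseteq M_{y_i}$ be the subspace killed by all arrows, and put
\[
U=h_1^{-1}(Z_1)\cap h_2^{-1}(Z_2)\subseteq M_T .
\]
By \eqref{stop}, $U$ contains the image of every arrow ending at $T$.

The map $h_2$ is injective on $U$. Otherwise take $0\neq m_0\in U$ with $h_2m_0=0$, and $\psi$ with $\psi(bh_1M)\neq0$. Then $m\mapsto\psi(bh_1m)\,m_0+\psi(bm)\,h_1m_0$ is a nonzero endomorphism of rank at most two.

Put $N=M/h_2U$. It is a module over the representation-finite algebra $\Lambda/\langle h_2\sigma\rangle$, and $\dim M\leq2\dim N$. So it suffices to show that $N$ is indecomposable.

Write $\bar h_2$ for the action of $h_2$ on $N$. We have $N_T=M_T$ and $\bar h_2U=0$. Let $\bar Z_i\subseteq N_{y_i}$ be the subspace killed by all arrows. Then $U=h_1^{-1}(\bar Z_1)\cap\bar h_2^{-1}(\bar Z_2)$. For a linear projection $\rho\colon N_T\to U$, define a representation $N(\rho)$ by replacing $N_{y_2}$ with $N_{y_2}\oplus U$ and $\bar h_2$ with $(\bar h_2,\rho)$. All arrows kill the new summand. Then $M\cong N(\rho)$ for some $\rho$.

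The isomorphism class of $N(\rho)$ does not depend on $\rho$. Indeed, if $\rho_0$ is another projection, then $\rho-\rho_0$ vanishes on $U$. Therefore
\[
\rho-\rho_0=\delta_1h_1+\delta_2\bar h_2
\]
for linear maps $\delta_i\colon N_{y_i}\to U$ which vanish on $\bar Z_i$. Take $1+\delta_1h_1$ at $T$, $1+h_1\delta_1$ at $y_1$, the map $(m,m')\mapsto(m,m'-\delta_2m)$ at $y_2$, and the identity elsewhere. These maps are unipotent. They intertwine $h_1$ and $h_2$ by the displayed formula. They intertwine the other arrows because $h_1U\subseteq\bar Z_1$ and the arrows ending at $T$ have image in $U$. So $N(\rho)\cong N(\rho_0)$.

A decomposition of $N$ induces one of $U$. Choosing $\rho_0$ compatible with it gives a decomposition of $M\cong N(\rho_0)$. Hence $N$ is indecomposable.
\end{proof}

\subsection{The two bases lie in one fibre}
Let $u\neq u'$ be the bases, and put $T=\pi u=\pi u'$. By Proposition~\ref{trunk}, we may assume that the bar half-edge at $u$ has an incoming image $\sigma$, and that the one at $u'$ has an outgoing image $\sigma'$. Let $H$ and $H'$ be the images of the three half-edges at $u$ and at $u'$. We identify prongs with their half-edges at $T$. By (P4), every nonzero path through $T$ lifts at $u$ or at $u'$.

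\begin{lemma}\label{direction}
Every prong of $u$ outside $H'$ is incoming. Every prong of $u'$ outside $H$ is outgoing.
\end{lemma}

\begin{proof}
If $T$ has three outgoing half-edges, we can replace the end at $u'$ by a fork with two outgoing prongs. Lemma~\ref{lift} then shows that every nonzero path through $T$ lifts at $u$. Dually, if $T$ has three incoming half-edges, every such path lifts at $u'$.

Suppose that $g\notin H'$ is an outgoing prong of $u$. Assume first that $u'$ has an outgoing prong $h$. If its other prong is also outgoing, the four outgoing half-edges give a model with five vertices. If its other prong $\xi$ is incoming, then $h\xi$ and $\sigma'\xi$ lift at $u$, so $H$ contains $\sigma,g,h,\sigma'$. Both are impossible.

So both prongs of $u'$ are incoming. Since $g\sigma$ does not lift at $u'$, there are only two incoming half-edges at $T$. Thus the prongs of $u'$ are $\sigma$ and some $\xi$. If $T$ had three outgoing half-edges, then $H$ would contain $\sigma,\xi,\sigma',g$. Hence the half-edges at $T$ are exactly $\sigma,\xi,\sigma',g$, and the third element of $H$ is $\xi$ or $\sigma'$.

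If it is $\xi$, all four half-edges are pairwise compatible, and only $g\xi$ can be a side. The ends spanned by $\{\xi,g\}$ and $\{\sigma,\sigma'\}$ then form a model with no trunk arrows, contrary to minimality.

If it is $\sigma'$, both ends of $D$ are forks, so $\ell\geq5$. The half-edges $\xi,g,\sigma'$ and the five arrows of the bar next to $u$ form a model of kind (d). As $\Lambda$ is not small, this model is injective on vertices, so $Q$ is a tree. But the bar maps to a reduced closed walk in $Q$, a contradiction.

The second assertion is dual.
\end{proof}

By Lemma~\ref{twins}, $u$ and $u'$ have at most one common prong.

Suppose that $\ell\geq2$ and $\sigma\in H'$. The bar arrow over $\sigma$ then starts in the same fibre as a prong. By (P1), it starts at a through vertex. Let $\eta$ be the image of the bar arrow which ends at this vertex. Dually, if $\sigma'\in H$, the bar arrow over $\sigma'$ is followed by a bar arrow, with image $\eta'$.

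\begin{lemma}
If there is no common prong, then every faithful brick has dimension at most three.
\end{lemma}

\begin{proof}
By Lemma~\ref{direction}, the only possible outgoing element of $H$ is $\sigma'$, and the only possible incoming element of $H'$ is $\sigma$.

Let $\ell=1$. Then $\sigma$ and $\sigma'$ belong to one loop $\rho$. Let $\rho^j$ be its highest nonzero power. A nonzero path $\varepsilon\rho^j$ with $\varepsilon\neq\rho$ would have to lift with its last two arrows passing through $u'$. Then $\rho$ is an incoming prong of $u'$. This forces $j=1$, since the prong starts at a source, but it also gives $\rho^2\neq0$. So $\rho^j$ cannot be continued. Dually it cannot be preceded, and $T$ is dead.

Let $\ell\geq2$. Let $R$ be the path through $T$ which consists of $\sigma$ if $\sigma\in H'$, followed by $\sigma'$ if $\sigma'\in H$. It may be trivial. Put $a=\eta$ if $\sigma\in H'$, and $a=\sigma$ otherwise. Put $b=\eta'$ if $\sigma'\in H$, and $b=\sigma'$ otherwise. By (P4), a nonzero path which properly extends $a$ lifts along the bar to $u$. It can continue from there only along the prong $\sigma'$, which ends at a sink. So it is an initial part of $Ra$. The dual holds for $b$, and Lemma~\ref{overlap} applies.
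\end{proof}

\begin{lemma}
If there is one common prong, then the faithful bricks have bounded dimension.
\end{lemma}

\begin{proof}
Say the common prong is incoming. Its two lifts start at two sources in one fibre. If one of these were the vertex $x$ of a commutative cycle, then by (P2) so would be the other, and the first arrows of the two sides $p$ would contradict (P3). So both ends are forks, and $\ell\geq5$.

\emph{The quiver.} We may assume that there is no dead vertex. By Proposition~\ref{trunk}, no other trunk vertex lies over $T$. No leaf lies over $T$ either: by Lemma~\ref{leaf}, its prong would map to $\sigma$ or $\sigma'$, which would then be a loop. A fibre without transit vertices consists only of sources or only of sinks. By Proposition~\ref{trunk} and Lemma~\ref{leaf}, it is a single vertex or consists of the two leaves of the common prong. A leaf in the fibre of a through vertex shares its arrow with that vertex, so this arrow is $\sigma$ or $\sigma'$. Consequently $Q$ consists of the bar, closed up to a cycle at $T$, and one leaf at $T$ for each prong other than $\sigma$ and $\sigma'$.

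\emph{A configuration of subspaces.} Put $a=\sigma\eta$ if $\sigma\in H'$, and $a=\sigma$ otherwise. Put $b=\eta'\sigma'$ if $\sigma'\in H$, and $b=\sigma'$ otherwise. The path $ba$ lifts neither at $u$ nor at $u'$, so $ba=0$. Let $s_0,\dots,s_r$ be the consecutive vertices of the bar from the end of $b$ to the start of $a$.

Let $M$ be a faithful brick and $V=M_T$. Consider the following subspaces of $V$.
\begin{itemize}
\item $A=\im a$ and $B=\ker b$, so that $A\subseteq B$.
\item $G$, the image or kernel of the common prong.
\item $G_1=\ker\sigma'$ if $\sigma'\in H$. Otherwise $G_1$ is the image of the other prong of $u$, which is incoming by Lemma~\ref{direction}. In both cases $G_1\subseteq B$.
\item $G_2=\im\sigma$ if $\sigma\in H'$. Otherwise $G_2$ is the kernel of the other prong of $u'$. In both cases $G_2\supseteq A$.
\end{itemize}
If $\sigma\in H'$, then $\sigma$ is injective on $M$. Indeed, $b\sigma\neq0$ and $b\sigma\eta=0$, so the simple module at the start of $\sigma$ is a quotient of $M$. A nonzero kernel would make it a submodule as well. Dually, $\sigma'$ is surjective if $\sigma'\in H$.

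Let $W$ be the space of tuples $(f,f_0,\dots,f_r)$, with $f\in\End_k(V)$ and $f_\nu\in\End_k(M_{s_\nu})$, such that $f$ preserves $A,B,G,G_1,G_2$, the $f_\nu$ commute with the arrows between the $s_\nu$, and
\[
fa=af_r,\qquad bf=f_0b .
\]
Every such tuple extends to an endomorphism of $M$. At a leaf this holds because $f$ preserves the relevant image or kernel. At the middle vertex of $a$ or $b$ it holds by the injectivity and surjectivity just proved. Hence $\dim W\leq1$.

\emph{The count.} Put $i=\dim A$, $m=\dim B/A$, $j=\dim V/B$, $e=i+m+j$ and $d_\nu=\dim M_{s_\nu}$. The maps $f$ which preserve $A$ and $B$ form a space of dimension $\frac12(e^2+i^2+m^2+j^2)$. Preserving $G$, $G_1$ and $G_2$ imposes at most $\frac14e^2$, $\frac14(i+m)^2$ and $\frac14(m+j)^2$ linear conditions, respectively. The $f_\nu$ contribute $\sum d_\nu^2$ unknowns, subject to at most $jd_0+\sum d_\nu d_{\nu+1}+d_ri$ conditions. Adding up gives
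\[
1\geq\dim W\geq\frac{m^2+2ij}{4}+\frac12\Big((j-d_0)^2+\sum_{\nu=0}^{r-1}(d_\nu-d_{\nu+1})^2+(d_r-i)^2\Big).
\]
Since $M$ is faithful, $i,j\geq1$. So $i,j,m\leq2$, and the $d_\nu$ are bounded. At every remaining vertex $M$ has dimension at most $e$, by indecomposability or by the injectivity and surjectivity above.
\end{proof}

This completes the proof of Theorem~\ref{key}.

\section{Minimal Representation-infinite Algebras}

\begin{proof}[Proof of Theorem~\ref{main}]
A tame concealed algebra has an infinite preprojective component, which consists of bricks. A dumbbell has infinitely many bricks by Proposition~\ref{dumbbell}. So both are $\tau$-tilting infinite.

Conversely, let $\Lambda\notin\mathcal E$ be min-rep-infinite, and neither tame concealed nor a dumbbell. If $\Lambda$ is special biserial or non-distributive, it is $\tau$-tilting finite by Theorem~\ref{known}. Otherwise its faithful bricks have bounded dimension by Theorem~\ref{key}. As $\Lambda$ has finitely many ideals and its proper quotients are representation-finite, it has finitely many unfaithful bricks. Theorem~\ref{bricks} shows that $\Lambda$ is $\tau$-tilting finite.
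\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Theorem~\ref{main} and the list of \cite{HV} give (1)$\Rightarrow$(2). The hereditary and canonical algebras in (2) have one-parameter families of bricks of dimension $n$. With Proposition~\ref{dumbbell}, this gives (2)$\Rightarrow$(3). Theorem~\ref{bricks} gives (3)$\Rightarrow$(1).
\end{proof}

\begin{example}\label{example}
Let $\Lambda$ be a dumbbell with a fork, a bar of length $\ell\geq1$, and a zero cycle which is a loop $\varepsilon$ at $z$. Orient the other arrows so that every vertex except $z$ is a source or a sink, and so that the last arrow $t$ of the bar ends at $z$.

The minimal ideals of $\Lambda$ are spanned by $\varepsilon t$ and by the arrows other than $t$ and $\varepsilon$. The quotient by such an arrow is a product of path algebras of Dynkin quivers and string algebras without bands. The quotient by $\varepsilon t$ has radical square zero, and its separated quiver is a union of Dynkin quivers. So $\Lambda$ is min-rep-infinite.

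It is $\tau$-tilting infinite by Proposition~\ref{dumbbell}. It is distributive, it is not biserial because three arrows of one direction meet at the base, and it is not tame concealed because it has a loop. Hence it is covered by neither \cite{Mo1} nor \cite{Mo2}.
\end{example}

\end{document}
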